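\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\defi}[1]{\textbf{#1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tm}{\widetilde m}
\newcommand{\tnu}{\widetilde\nu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Troughs in the Limited Local Sandpile Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limited local model of Kadanoff, Nagel, Wu and Zhou is a directed
nonabelian sandpile on a line of $L$ sites. Its avalanches are confined
by sites of small slope, called troughs. Since 1990 the stationary
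density of troughs has been expected to decay like $L^{-1/3}$.

We prove this, with upper and lower bounds that agree up to constant
factors, for any number $k\ge2$ of grains moved in a toppling. In
particular, the mean slope of the pile falls short of its critical value
by an amount of order $L^{-1/3}$. The proof places the generators in a
wreath product and uses the dominance order to follow the pile backward
in time.
\end{abstract}

\maketitle

\section{Introduction}

Sandpile models were proposed by Bak, Tang and Wiesenfeld~\cite{BTW} as
examples of systems that drive themselves to a critical state. When a
site topples according to the number of grains it holds, the operators
that add a grain commute, and the stationary distribution can be
described exactly~\cite{Dhar}. In a heap of sand, however, it is the
slope that decides whether grains move. A new grain makes the heap
steeper on one side and flatter on the other, so it can prevent an
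avalanche as well as cause one. The operators then no longer commute,
and much less is known.

A basic model of this kind is the \defi{limited local model} of
Kadanoff, Nagel, Wu and Zhou~\cite{KNWZ}. Grains fall at random on $L$
columns that stand between a wall and an open edge. Whenever a column
exceeds its right neighbor by more than two, it passes two grains to
that neighbor. The simulations in~\cite{KNWZ} showed avalanche
statistics that do not fit ordinary finite-size scaling.

Carlson, Chayes, Grannan and Swindle~\cite{CCGS1} observed that
avalanches are bounded by sites of small slope, which they called
\defi{troughs}. They identified the vanishing of the density of troughs
as the critical phenomenon in the model, and found numerically that this
density decays like $L^{-1/3}$. In their theory of singular
diffusion~\cite{CCGS2}, the exponent $1/3$ corresponds to a pole of
order four in the diffusion coefficient. The value is not the obvious
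one: for evenly spaced troughs, conservation of sand would give $1/2$.
Krug~\cite{Krug} related the moments of the avalanche sizes to those of
the spacings between troughs. Chhabra, Feigenbaum, Kadanoff, Kolan and
Procaccia~\cite{KCKFP,CFKKP} explained the exponent by a scaling theory
with two diverging lengths. There are rigorous results for related
models, such as reversible particle systems with singular diffusion
limits~\cite{CGST} and the deterministic pile fed only at its first
column~\cite{PR}. For the random pile itself, we know of no earlier
proof of either an upper or a lower bound with exponent $1/3$.

Here we prove both bounds. The number of troughs in the stationary state
is of order $L^{2/3}$, with no logarithmic correction. The same holds if
a toppling moves any fixed number $k\ge2$ of grains, so the exponent is
universal in this family.

Our wreath product formulation follows the work of Ayyer, Schilling, Steinberg and
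Thi\'ery~\cite{ASST} on directed nonabelian sandpiles on trees. They
write the generators in \defi{wreath product} coordinates, so that one
part of the system evolves by itself and drives the rest. They control
the topplings by a \defi{dominance order}, and they read a random
product of generators backward in time until the initial state has been
forgotten. The monoid of the limited local model is not
$\mathscr R$-trivial, since it maps onto a nontrivial group, so their
formulas for eigenvalues do not apply. These three steps do have analogues here.
The autonomous part is the vector of heights modulo $k$, and the driven
part is the vector of trough depths. Read backward in time, the
dominance order bounds the pile by the reward of a martingale that moves
through the field of residues. Most of the work goes into bounding this
reward for all martingales at once.

Several ideas are borrowed. The lower bound is a rigorous form of
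the fluctuation argument of~\cite{KCKFP,CFKKP}. Our comparison lemma is
a version of the least action principle~\cite{FLP}. The counting of
paths in Lemma~\ref{lem.greedy} follows the theory of greedy lattice
animals~\cite{CGGK}. Apart from textbook inequalities, the only result
that we use without proof is hypercontractivity on product
spaces~\cite{OD}.

Section~\ref{sec.model} defines the model and states the results.
Section~\ref{sec.monoid} sets up the wreath product and the dominance
order. The upper bound is proved in Section~\ref{sec.upper}, and the
lower bound and the corollaries in Section~\ref{sec.lower}.

\section{Definition of the model and statement of results}
\label{sec.model}

Fix integers $k\ge2$ and $z_c\ge k$. The case described in the
introduction is $k=z_c=2$. The letters $c$ and $C$ denote positive
constants that depend only on $k$ and $z_c$ and may change from line to
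line. An event holds \defi{with overwhelming probability} if its
complement has probability $O(L^{-r})$ for every $r$, uniformly in any
other parameters.

A configuration is a vector of heights
$h=(h_1,\dots,h_L)\in\Z_{\ge0}^L$. We put $h_{L+1}=0$ and call
$z_x=h_x-h_{x+1}$ the \defi{slope} at $x$. A site with $z_x>z_c$ is
\defi{unstable}. It \defi{topples} by passing $k$ grains to $x+1$, or
out of the system if $x=L$. Let $\Omega$ be the finite set of
configurations with no unstable site.

The \defi{source operator} $a_i\colon\Omega\to\Omega$ drops one grain on
site $i$ and then topples unstable sites until none is left. This
process ends because grains only move to the right. The order of the
topplings is irrelevant, because a toppling never lowers the slope at
another site. The Markov chain applies $a_i$ with $i$ uniform in
$\{1,\dots,L\}$.

\begin{prop}\label{prop.unique}
The chain has a unique stationary distribution $\P$.
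\end{prop}

The proof is in Section~\ref{sub.dominance}.

\begin{eg}\label{eg.two}
Let $k=z_c=L=2$. There are five recurrent states.
\[
\begin{array}{c|ccccc}
h     &(4,2)&(3,2)&(3,1)&(2,1)&(2,2)\\ \hline
a_1h  &(3,2)&(4,2)&(2,1)&(3,1)&(3,2)\\
a_2h  &(2,1)&(3,1)&(3,2)&(2,2)&(2,1)\\ \hline
\P(h) &1/8  &1/4  &1/4  &1/4  &1/8
\end{array}
\]
The operators do not commute, since $a_1a_2(3,1)=(4,2)$ and
$a_2a_1(3,1)=(2,2)$. Each of the four classes of heights modulo $2$ has
probability $1/4$. This uniformity holds for all $k$ and $L$.
\end{eg}

\subsection{Troughs}

Divide the distance of each slope from the threshold by $k$:
\begin{equation}\label{eq.division}
z_c-z_x=k\,d_x+\sigma_x,\qquad d_x\in\Z,\quad 0\le\sigma_x<k.
\end{equation}
We call $d_x$ the \defi{depth} of $x$. A site is unstable exactly when
$d_x<0$. It is a \defi{trough} if $d_x\ge1$, that is, if it stays stable
when one of its neighbors topples once. For $k=z_c=2$ the troughs are
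the sites with $z_x\le0$. Let
\[
N=\#\{x\mid d_x\ge1\},\qquad D=\sum_{x=1}^Ld_x
\]
be the number of troughs, counted without and with multiplicity. Our
main result is the following.

\begin{thm}\label{thm.main}
In the stationary distribution, for all large $L$,
\[
cL^{2/3}\le\E N\le\E D\le CL^{2/3}.
\]
Moreover, $D\le CL^{2/3}$ with overwhelming probability, and for every
$\epsilon>0$,
\[
\limsup_{L\to\infty}\P\bigl(N\le\epsilon L^{2/3}\bigr)\le C\epsilon.
\]
\end{thm}

The upper bounds are proved in Section~\ref{sub.upperproof} and the
lower bounds in Section~\ref{sub.lowerproof}. The lower bound also has a
local form. Let $N_{x,\ell}$ be the number of troughs $y$ with
$|y-x|<\ell$.

\begin{thm}\label{thm.local}
If $Cx^{2/3}\le\ell\le x\le L-\ell$, then $\E N_{x,\ell}\ge c\sqrt\ell$.
\end{thm}

Taking $\ell$ of order $x^{2/3}$ shows that the density of troughs at
distance $x$ from the wall is at least of order $x^{-1/3}$.

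\subsection{Slope and spacings}

Define the \defi{critical slope} $z_*=z_c-(k-1)/2$, which equals $3/2$
when $k=z_c=2$. The mean slope of the pile is $h_1/L$.

\begin{cor}\label{cor.slope}
For all large $L$, we have $cL^{-1/3}\le z_*-\E h_1/L\le CL^{-1/3}$.
\end{cor}

Let $\ell_0,\dots,\ell_N$ be the spacings between consecutive points of
the set formed by $0$, the troughs and $L+1$. Put
$\langle\ell^q\rangle=\E\sum_j\ell_j^q\big/\E(N+1)$. The next corollary
shows that these moments cannot be described by a single length.

\begin{cor}\label{cor.spacing}
For all large $L$, we have $cL^{1/3}\le\langle\ell\rangle\le CL^{1/3}$,
whereas $\langle\ell^3\rangle\ge cL^{1/3}\langle\ell\rangle^3$.
\end{cor}

Both corollaries are proved in Section~\ref{sub.cor}.

\begin{rem}
We do not prove that $L^{-2/3}\E N$ converges, nor an upper bound that
matches Theorem~\ref{thm.local} in individual windows. We also do not
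determine the distribution of the avalanche sizes.
\end{rem}

\section{The monoid of the limited local model}
\label{sec.monoid}

We first separate the residues from the depths. We then record the
mixing properties of the residues and a comparison principle for the
depths.

\subsection{A wreath product decomposition}

Recall that an element $f=\gamma\,(f_\omega)_{\omega\in X}$ of a wreath
product acts on $X\times X'$ by
$f(\omega,d)=(\gamma\omega,f_\omega d)$; see~\cite[Section~3]{ASST}.
Thus the first coordinate moves without regard to the second.

Let $\omega\in\Z_k^L$ be the vector of heights modulo $k$. It determines
$(\sigma_1,\dots,\sigma_L)$, and conversely. If negative heights are
allowed, stable configurations correspond to pairs
$(\omega,d)\in\Z_k^L\times\Z_{\ge0}^L$. A toppling leaves $\omega$
unchanged. A toppling at $x<L$ raises $d_x$ by $2$, a toppling at $L$
raises $d_L$ by $1$, and in both cases the depth of each neighboring
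site goes down by $1$. Write $\operatorname{St}$ for the resulting
stabilization of depth vectors. By~\eqref{eq.division},
\begin{equation}\label{eq.wreath}
a_i=\gamma_i\,(f_{i,\omega})_\omega,\qquad
f_{i,\omega}(d)=\operatorname{St}\bigl(d-\one\{\sigma_i=0\}\delta_i
+\one\{\sigma_{i-1}=k-1\}\delta_{i-1}\bigr).
\end{equation}
Here $\gamma_i$ adds $1$ to $\omega_i$, the $\delta_i$ are the unit
vectors, and the last term is absent for $i=1$. Hence the operators
$a_i$ lie in the wreath product of the group $\Z_k^L$ with a monoid of
maps on depth vectors.

\subsection{The residue chain}

From now on each site receives grains at the times of an independent
Poisson process of rate one. This does not change the stationary
distributions, and we start the chain in such a distribution.
By~\eqref{eq.wreath}, the residues perform an irreducible random walk on
$\Z_k^L$. So $\omega(t)$ is uniform, and the processes
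$\omega_x(\cdot)$ are independent. Put
\[
\eta_x=\frac1k\Bigl(\sigma_x-\frac{k-1}2\Bigr),
\qquad\text{so that}\qquad z_x=z_*-k(d_x+\eta_x).
\]
At a fixed time the $\eta_x$ are independent and identically
distributed, with mean zero, positive variance and $|\eta_x|<1/2$. The
process $\eta_x(\cdot)$ depends only on $\omega_x(\cdot)$ and
$\omega_{x+1}(\cdot)$.

Let $\Pi_t$ be the semigroup of the residue chain. Norms are taken with
respect to the uniform measure. The characters of $\Z_k^L$ are
eigenfunctions of $\Pi_t$, and therefore
\begin{equation}\label{eq.gap}
\|\Pi_tF\|_2\le e^{-(1-\cos(2\pi/k))t}\|F\|_2
\quad\text{if $F$ has mean zero.}
\end{equation}
We also need to decouple rare events. A \defi{slab} is a time interval
$[s,s+1]$ with $s\in\Z_{\ge0}$.

\begin{lem}\label{lem.decouple}
There is $\alpha=\alpha(k)>0$ with the following property. If the events
$E_1,\dots,E_r$ are determined by the residue chain in $r$ distinct
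slabs, one slab for each, and each has probability at most $p\le1$, then
$\P(E_1\cap\dots\cap E_r)\le p^{\alpha r}$.
\end{lem}

\begin{proof}
Let $R_\varepsilon$ be the operator that keeps each coordinate with
probability $\varepsilon$ and otherwise resamples it uniformly. The
general hypercontractivity theorem~\cite[Chapter~10]{OD} states that, on
$\Z_k^L$ and for $\varepsilon\le3^{-1/2}k^{-1/4}$,
\[
\|R_\varepsilon F\|_4\le\|F\|_2
\quad\text{and}\quad
\|R_\varepsilon F\|_2\le\|F\|_{4/3}.
\]
Composing the two inequalities gives
$\|R_\varepsilon F\|_4\le\|F\|_{4/3}$ for $\varepsilon=1/(3\sqrt k)$.

Choose an integer $t_0$ such that a Poisson variable of mean $t_0$ falls
in each class modulo $k$ with probability at least $(1-\varepsilon)/k$.
For $t\ge t_0$, the operator $\Pi_t$ is the product of $R_\varepsilon$
and convolution with a probability measure. Hence
$\Pi_t\colon L^{4/3}\to L^4$ has norm at most one.

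Keep at least $r/(t_0+1)$ of the events, in slabs separated by gaps of
length at least $t_0$. For such an event $E$ in the slab $[s,s+1]$, put
\[
\mathcal KF(\omega)=\E[\one_EF(\omega(s+1))\mid\omega(s)=\omega].
\]
H\"older's inequality with exponents $4,2,4$ shows that
$\mathcal K\colon L^4\to L^{4/3}$ has norm at most $p^{1/2}$. By the
Markov property, the probability that all the kept events occur is the
mean of an alternating product of these operators and of the $\Pi_t$,
applied to the constant $1$. So we may take $\alpha=1/(2t_0+2)$.
\end{proof}

\subsection{The dominance order}
\label{sub.dominance}

For $0\le x\le L$, let
\[
m_x=\frac1k\sum_{j=1}^x\bigl(z_*(L+1-j)-h_j\bigr).
\]
This measures how much sand is missing from the first $x$ columns,
compared with a pile of critical slope. For fixed residues, $m_x$ is, up
to an additive constant, the sum of the first $x$ parts of the partition
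$\bigl(\sum_{y\ge j}d_y\bigr)_{1\le j\le L}$. Comparing the vectors $m$
coordinatewise is thus the dominance order on these partitions.

To deal with the open edge we reflect. For $0\le x\le2L+1$, put
$\bar x=\min(x,2L+1-x)$, and let any quantity indexed by the site $x$
stand for its value at $\bar x$. With $\Delta f_x=f_{x-1}-2f_x+f_{x+1}$,
we then have
\begin{equation}\label{eq.laplace}
-\Delta m_x=d_x+\eta_x\qquad(1\le x\le2L).
\end{equation}

Given a time interval $(t,t']$, let $n_x$ be the number of grains
dropped on $x$ during this interval, and let $w_x$ be the number of
topplings at $x$, with $w_0=0$. Then
\begin{equation}\label{eq.balance}
m_x(t')=m_x(t)+w_x-\nu_x,\qquad \nu_x=\frac1k\sum_{j=1}^{\bar x}n_j.
\end{equation}
In particular, stationarity gives
\begin{equation}\label{eq.flux}
\E w_x=\E\nu_x=\bar x\,(t'-t)/k.
\end{equation}

Topplings therefore move the pile upward in the dominance order. The
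next lemma says that they move it no further than is necessary. It plays
the role of the monotonicity statement in~\cite[Lemma~5.1]{ASST}.

\begin{lem}\label{lem.compare}
Let $0\le A<B\le2L+1$. Let $W$ be a nonnegative integer function on
$\{A,\dots,B\}$ with $W_A\ge w_A$, $W_B\ge w_B$ and
\[
d_x(t)-n_x-\Delta W_x\ge0\qquad(A<x<B).
\]
Then $w\le W$ on $\{A,\dots,B\}$.
\end{lem}

\begin{proof}
List the topplings in the order in which they occur. Count a toppling at
$x$ as one at $x$ followed by one at $2L+1-x$. The first of these cannot
raise the depth at the second site, so every toppling on the list takes
place at a site of negative depth.

Suppose that the claim fails, and consider the first toppling that makes
the count at some $x\in\{A,\dots,B\}$ exceed $W_x$. Then $A<x<B$. The
counts $w'$ just before this toppling satisfy $w'_x=W_x$ and
$w'_{x\pm1}\le W_{x\pm1}$. By~\eqref{eq.wreath}, the depth of $x$ at
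that moment is at least
\[
d_x(t)-n_x-\Delta w'_x\ge d_x(t)-n_x-\Delta W_x\ge0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.unique}]
We show that the state with all slopes equal to $z_c$ can be reached
from any state. First drop grains so that all $\sigma_x$ vanish. If
there is a trough $b$, drop $k$ grains on site $1$. Only the first of
them can cause a toppling. Apply Lemma~\ref{lem.compare} to that grain,
with $A=0$, $B=2L+1$ and $W_x=\one\{1\le\bar x<b\}$. It shows that site
$L$ does not topple. So the pile gains $k$ grains, and again all
$\sigma_x$ vanish. Since $\Omega$ is finite, repeating this leads to a
state without troughs.
\end{proof}

\section{The upper bound}
\label{sec.upper}

The exponent can be seen from~\eqref{eq.laplace}. In one unit of time
the residues are renewed, and this changes their double sum over $\ell$
sites by about $\ell^{3/2}$. Troughs of density $\rho$ contribute
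$\rho\ell^2$ to the same double sum, so they can absorb the change only
when $\ell$ exceeds $\rho^{-2}$. Topplings must make up the difference,
at a rate of about $\rho^{-3}$ per site. By~\eqref{eq.flux} this rate is
of order $L$. We now show that all the shorter scales together, and all
rare fluctuations, cost only a constant factor more.

Throughout this section $L$ is large and $T=L^3$. We use auxiliary
random variables whose laws depend on the history of the pile. The
symbol $\EE$ denotes expectation over these variables alone, with the
history held fixed.

\subsection{One step backward in time}

Let $w$ and $n$ refer to a time interval $(t,t']$, as
in~\eqref{eq.balance}.

\begin{lem}\label{lem.step}
Let $1\le A<x<B\le2L$ and $\rho>0$. Let $Q$ be a function with
$\Delta Q=\eta(t)+n$ at all sites strictly between $A$ and $B$. There is
a random variable $Y\in\{A,\dots,B\}$ with $\EE Y=x$ such that
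\begin{multline*}
m_x(t)+w_x\le\EE\bigl[m_Y(t)+w_Y\one\{Y\in\{A,B\}\}\bigr]\\
+\EE[Q(Y)-Q(x)]+\frac\rho2\,\EE(Y-x)^2+\frac1{8\rho}.
\end{multline*}
\end{lem}

\begin{proof}
Put $P=m(t)+Q$. By~\eqref{eq.laplace}, $\Delta P=n-d(t)$ takes integer
values. Adding an affine function to $Q$ does not affect the statement,
so we may assume that $P$ takes integer values on $\{A,\dots,B\}$.

Let $f=P+w\one_{\{A,B\}}$, and let $F$ be the value at $x$ of the least
concave majorant of $y\mapsto f(y)+\frac\rho2(y-x)^2$. Then
\[
F=\EE\Bigl[f(Y)+\frac\rho2(Y-x)^2\Bigr]
\]
for some $Y$ with mean $x$. There is also a real number $p_0$ such that
\[
f(y)\le F+p_0(y-x)-\frac\rho2(y-x)^2\qquad(A\le y\le B).
\]
Let $p$ be an integer with $|p-p_0|\le1/2$. The integer
$q=\max_y\bigl(f(y)-p(y-x)\bigr)$ satisfies
\[
q\le F+\max_{u\ge0}\Bigl(\frac u2-\frac{\rho u^2}2\Bigr)
=F+\frac1{8\rho}.
\]
The function $W_y=q+p(y-x)-P(y)$ is integer valued, it is at least
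$f-P=w\one_{\{A,B\}}$, and $\Delta W=d(t)-n$. Lemma~\ref{lem.compare}
gives $w_x\le q-P(x)$, and the claim follows.
\end{proof}

\subsection{Backward walks}

Fix $\rho=2^{-I}$ with $I\ge1$ an integer and $\rho\ge1/L$. Cut $(0,T]$
into \defi{steps} $e=(t,t+\rho]$, where $t\in\rho\Z$. For each step,
choose a function $Q_e$ with $\Delta Q_e=\eta(t)+n$, where $n$ counts
the grains dropped during $e$.

A \defi{backward walk} consists of consecutive steps $e_0,e_1,\dots$,
listed in decreasing order of time, and a martingale $Y_0,Y_1,\dots$
under $\EE$. The martingale takes values in $\{1,\dots,2L\}$, starts at
a fixed site, and is stopped at a stopping time $\zeta$ that is at most
the number of listed steps. Its \defi{gain} and its variance are
\[
\Gamma=\EE\sum_{l<\zeta}\bigl(Q_{e_l}(Y_{l+1})-Q_{e_l}(Y_l)\bigr),
\qquad V=\EE(Y_\zeta-Y_0)^2.
\]
The gain does not change if affine functions are added to the $Q_e$.

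\begin{prop}\label{prop.gain}
With overwhelming probability, every backward walk satisfies
\[
\Gamma\le C\rho V+C\rho^{-3}\bigl(\rho\,\EE\zeta+\log^6L\bigr).
\]
\end{prop}

To prove this we split the residues according to time scale. For a step
$e=(t,t+\rho]$, let $t_i=2^{-i}\lfloor2^it\rfloor$, and define
\begin{align*}
\varphi^0&=\eta(t_0),\\
\varphi^i&=\eta(t_i)-\eta(t_{i-1})\qquad(0<i<I),\\
\varphi^I&=\eta(t_I)-\eta(t_{I-1})+n-\rho.
\end{align*}
Then
\begin{equation}\label{eq.split}
\Delta Q_e=\rho+\varphi^0+\dots+\varphi^I.
\end{equation}
The field $\varphi^i$ depends on $e$ only through the dyadic interval of
length $2^{-i}$ that contains $e$. It is determined by the residue chain
in the slab that contains $e$.

Let $\theta_i=2^{-i/8}\rho$. For one such field $\varphi^i$, put
$\Sigma(y)=\sum_{j=1}^y\varphi^i_j$ and
\[
S(x)=\max_{0\le y\le2L}\bigl(|\Sigma(y)-\Sigma(x)|-\theta_i|y-x|\bigr),
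\qquad U(x)=2^i\theta_iS(x).
\]
Let $Q$ satisfy $Q(y+1)-Q(y)=\Sigma(y)$, so that $\Delta Q=\varphi^i$.
If $|y-x|=r$, then
\[
Q(y)-Q(x)-(y-x)\Sigma(x)\le rS(x)+\theta_ir^2
\le2\theta_ir^2+S(x)^2/\theta_i.
\]
So for every $Y$ with mean $x$,
\begin{equation}\label{eq.static}
\EE[Q(Y)-Q(x)]\le2\theta_i\,\EE(Y-x)^2+2^{-13i/8}\rho^{-3}U(x)^2.
\end{equation}

Cut $\{1,\dots,2L\}$ into consecutively numbered \defi{cells} of
$\rho^{-2}$ sites, the last of which may be shorter. For a cell $\kappa$
and a slab $[s,s+1]\subseteq[0,T]$, let $Z(\kappa,s)$ be the maximum of
$U(x)^2/(i+1)^2$. The maximum is over $x\in\kappa$, over $0\le i\le I$,
and over the $2^i$ fields $\varphi^i$ that belong to the slab.

\begin{lem}\label{lem.tail}
We have $\P(Z(\kappa,s)>u)\le Ce^{-c\sqrt u}$ for all $u>0$.
\end{lem}

\begin{proof}
Each $\varphi^i_x$ has mean zero. Apart from the centered Poisson term
in $\varphi^I$, it is bounded by $1$ in absolute value and is nonzero
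with probability at most $2\cdot2^{-i}$. Hence
\[
\E e^{\lambda\varphi^i_x}\le e^{C2^{-i}\lambda^2}\qquad(|\lambda|\le1).
\]
Split the sites on one side of $x$ according to their parity and to
whether they exceed $L$. This gives at most four sequences, and along
each of them the $\varphi^i_y$ are independent.

Take $\lambda=c2^i\theta_i$, which is at most $c$. If $c$ is small, the
partial products of $\exp(\lambda(\pm\varphi^i_y-\theta_i))$ along each
sequence form a supermartingale, for either choice of sign. The maximal
inequality then gives $\P(U(x)>u)\le16e^{-cu}$.

The triangle inequality gives $S(x)\le2S(x')+2\theta_i|x-x'|$. Thus
$U(x)\le2U(x')+2$ whenever $|x-x'|\le2^{-i}\rho^{-2}$. A cell is covered
by $2^i$ intervals of this length, and a slab has $2^i$ fields
$\varphi^i$. So for large $u$,
\[
\P\bigl(Z(\kappa,s)>(2u+2)^2\bigr)
\le\sum_{i\ge0}16\cdot4^ie^{-cu(i+1)}\le Ce^{-cu}.\qedhere
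\]
\end{proof}

A \defi{path} is a choice of one cell $\kappa_s$ in each of a number of
consecutive slabs. Its \defi{length} $\Lambda$ is the number of these
slabs plus $\sum_s|\kappa_{s+1}-\kappa_s|$.

\begin{lem}\label{lem.greedy}
With overwhelming probability, every path satisfies
\[
\sum_sZ(\kappa_s,s)\le C\Lambda+\log^6L.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem.tail}, we may assume that all $Z(\kappa,s)$ are at
most $\log^4L$. Fix positive integers $u$ and $\Lambda$, and let
$r=\lceil\Lambda/u^2+\log^2L\rceil$.

Consider $r$ points $(\kappa_s,s)$ on a path of length $\Lambda$. Given
the first point, the others are determined by their successive
differences. The absolute values of the coordinates of these differences
add up to at most $\Lambda$. So the number of choices is at most
\[
2^r\binom{\Lambda+2r}{2r}\le(Cu^4)^r.
\]
The points lie in distinct slabs. By Lemmas~\ref{lem.decouple}
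and~\ref{lem.tail}, the probability that $Z>u$ at all of them is at most
$(Ce^{-c\sqrt u})^{\alpha r}$. If $u\ge u_0$ for a suitable constant
$u_0$, the product of these two bounds is at most
$e^{-r}\le e^{-\log^2L}$.

The first point, $\Lambda$ and $u\le\log^4L$ range over polynomially
many values. So with overwhelming probability, for each integer
$u\ge u_0$, every path has at most $\Lambda/u^2+\log^2L$ points with
$Z>u$. Now sum the inequality $Z\le u_0+\sum_{u\ge u_0}\one\{Z>u\}$
along the path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.gain}]
Split the gain according to~\eqref{eq.split}. The constant term
contributes $\rho V/2$. For the term $\varphi^i$, group the steps by the
dyadic interval of length $2^{-i}$ that contains them. Within a group
the sum telescopes. We apply~\eqref{eq.static} to it, conditionally on
the walk up to the start of the group. The conditional variances add up
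to $V$, and each slab contains at most $2^i$ groups.

For each slab $s$ that the walk enters before it stops, let $\kappa_s$
maximize $Z(\cdot,s)$ among the cells that the walk occupies in that
slab. The series $\sum_i2^{-i/8}$ and $\sum_i(i+1)^22^{-5i/8}$ converge,
so
\begin{equation}\label{eq.gainZ}
\Gamma\le C\rho V+C\rho^{-3}\,\EE\sum_sZ(\kappa_s,s).
\end{equation}

The cells $\kappa_s$ form a path, which meets at most $\rho\zeta+2$
slabs. Let $O_s$ be the largest displacement of the walk during slab
$s$, measured from the site at which it enters the slab. Then
\[
|\kappa_{s+1}-\kappa_s|\le1+\rho^2(2O_{s+1}+O_s).
\]
Using $\rho^2O_s\le1+\rho^4O_s^2$, we find that
\[
\Lambda\le C\Bigl(\rho\zeta+1+\rho^4\sum_sO_s^2\Bigr).
\]
Doob's inequality gives $\EE\sum_sO_s^2\le4V$. The bound of
Lemma~\ref{lem.greedy} holds for all paths simultaneously, so we may
insert it into~\eqref{eq.gainZ}. This proves the proposition.
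\end{proof}

\subsection{Forgetting the initial state}
\label{sub.upperproof}

We use the grains that fall on site $1$ to remove the initial condition.
Let $G(t)$ be the number of these grains in $(t,T]$. Put $\tm_0=0$ and
\[
\tm_x(t)=m_x(t)-G(t)/k\quad(1\le x\le2L),\qquad
M_x=\max\Bigl(0,\ \max_{0\le t\le T}\tm_x(t)\Bigr).
\]
Since heights are nonnegative, $m_x\le z_*L^2/k$. With overwhelming
probability $G(0)\ge z_*L^2$, and we work on this event. Then
$\tm(0)\le0$ and $\tm(T)=m(T)$. Equation~\eqref{eq.balance} becomes
\begin{equation}\label{eq.balance2}
\tm_x(t')=\tm_x(t)+w_x-\tnu_x,\qquad
\tnu_x=\frac1k\sum_{j=2}^{\bar x}n_j.
\end{equation}

The next two statements say that $M$ is nearly convex. The first is
crude and will be used near the wall.

\begin{lem}\label{lem.wall}
We have $\Delta M_x\ge-3/2$ for $1\le x<L$.
\end{lem}

\begin{proof}
This is clear if $M_x=0$. Otherwise, by~\eqref{eq.balance2}, the maximum
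is attained at the end of an avalanche in which $x$ topples. The last
toppling at $x$ leaves $d_x\le1$, and later topplings in the avalanche
cannot raise $d_x$. At that time,~\eqref{eq.laplace} gives
$\Delta\tm_x\ge\Delta m_x\ge-3/2$. Since $M_{x\pm1}\ge\tm_{x\pm1}$, the
claim follows.
\end{proof}

\begin{prop}\label{prop.convex}
Let $L^{2/3}\le A<x<B\le\min(5A,2L+1-A)$. Let $H$ be the affine function
that agrees with $M$ at $A$ and $B$. With overwhelming probability,
\[
M_x\le H(x)+CA^{5/3}.
\]
\end{prop}

\begin{proof}
Let $\rho$ be the power of $2$ in $[KA^{-1/3},2KA^{-1/3})$, where the
constant $K\ge1$ will be chosen below. All sites $y$ from $A$ to $B$
have $A\le\bar y\le5A$, and $A\rho\ge L^{4/9}$. So with overwhelming
probability, in every step and at all these sites,
\begin{equation}\label{eq.rain}
\frac{A\rho}{2k}\le\tnu_y\le\frac{10A\rho}k.
\end{equation}
Assume this and the conclusion of Proposition~\ref{prop.gain}.

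Fix a multiple $t^*$ of $\rho$ in $(0,T]$. We build a backward walk with
$Y_0=x$ whose first step ends at time $t^*$. Given $Y_l$ and the step
$e_l=(t,t+\rho]$, choose $Y_{l+1}$ by Lemma~\ref{lem.step} with
$Q=Q_{e_l}$. Stop when the walk reaches $A$ or $B$, or when time $0$ is
reached.

Subtracting $G(t)/k$ shows that Lemma~\ref{lem.step} also holds with
$\tm$ in place of $m$. By~\eqref{eq.balance2} and~\eqref{eq.rain}, its
left side is then at least $\tm_{Y_l}(t+\rho)+A\rho/(2k)$. If the walk
stops at $y\in\{A,B\}$, the terminal value is
\[
\tm_y(t)+w_y=\tm_y(t+\rho)+\tnu_y\le H(y)+10A\rho/k.
\]
If it stops at another site $y$, the terminal value is
$\tm_y(0)\le0\le H(y)$. Since $\EE H(Y_\zeta)=H(x)$, iterating the lemma
gives
\[
\tm_x(t^*)\le H(x)+\frac{10A\rho}k+\Gamma+\frac\rho2V
+\Bigl(\frac1{8\rho}-\frac{A\rho}{2k}\Bigr)\EE\zeta.
\]
By Proposition~\ref{prop.gain}, there is a constant $C_1$, independent
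of $K$, such that
\[
\tm_x(t^*)\le H(x)+C_1\bigl(A\rho+\rho V+\rho^{-3}\log^6L\bigr)
+\Bigl(C_1\rho^{-3}-\frac A{2k}\Bigr)\rho\,\EE\zeta.
\]
Choose $K$ with $K^3\ge2kC_1$. Then the last term is at most zero. As
$V\le(B-A)^2\le16A^2$, we obtain $\tm_x(t^*)\le H(x)+CA^{5/3}$.

Finally, at any time in the step that ends at $t^*$,
equations~\eqref{eq.balance2} and~\eqref{eq.rain} give
$\tm_x\le\tm_x(t^*)+10A\rho/k$. This proves the bound for $M_x$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm.main}]
Let $X_j=\lfloor2^{-j}L\rfloor$, and let $J$ be the largest index with
$X_J\ge L^{2/3}$. For $0\le j<J$, put
\[
g_j=\frac{M_{X_j}-M_{X_{j+1}}}{X_j-X_{j+1}}.
\]
Apply Proposition~\ref{prop.convex} with $(A,x,B)=(X_1,L,2L+1-X_1)$.
Here $M_A=M_B$ by reflection, so $g_0\le CL^{2/3}$. Next apply it with
$(A,x,B)=(X_{j+1},X_j,X_{j-1})$ for $1\le j<J$. This gives
$g_j\le g_{j-1}+CX_j^{2/3}$. Summing the geometric series, we get
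$g_{J-1}\le CL^{2/3}$ with overwhelming probability.

By Lemma~\ref{lem.wall} and $M_0=0$, we have
$M_1\le M_{y+1}-M_y+3y/2$ for every $y<L$. Averaging over
$X_J\le y<X_{J-1}$ yields
\[
m_1(T)\le M_1\le g_{J-1}+\tfrac32X_{J-1}\le CL^{2/3}.
\]
Summing the slopes of the pile gives
\begin{equation}\label{eq.m1}
m_1=\frac{z_*L-h_1}k=D+\sum_{x=1}^L\eta_x.
\end{equation}
By Hoeffding's inequality, the last sum is at least $-L^{2/3}$ with
overwhelming probability. The pile at time $T$ is stationary, so
$D\le CL^{2/3}$ with overwhelming probability. Equation~\eqref{eq.m1}
also shows that $D\le CL$ always, and hence $\E D\le CL^{2/3}$.
\end{proof}

\section{The lower bound}
\label{sec.lower}

A fluctuation of the residues forces new troughs to appear, unless there
are many topplings. The number of topplings is limited
by~\eqref{eq.flux}.

\subsection{Creation of troughs}
\label{sub.lowerproof}

We write $u_+=\max(u,0)$.

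\begin{lem}\label{lem.create}
Let $1\le\ell\le x\le L-\ell$ and $1/\ell\le\tau\le1$. There are random
variables $\Xi$ and $\mathcal E\ge0$ such that
$\ell\,N_{x,\ell}(\tau)\ge\Xi_+-\mathcal E$ and
\[
\E\,\Xi_+\ge c\,\tau^{1/2}\ell^{3/2},\qquad
\E\,\Xi^2\le C\tau\ell^3,\qquad
\E\,\mathcal E\le\tau\Bigl(\ell\,\E N_{x,\ell}+\frac{4x}k\Bigr).
\]
The variable $\Xi$ depends only on the processes $\omega_y(\cdot)$ with
$x-\ell<y\le x+\ell$.
\end{lem}

\begin{proof}
Let $\chi_y=(\ell-|y-x|)_+$ and
$\Xi=\sum_y\chi_y(\eta_y(0)-\eta_y(\tau))$. Summation by parts
in~\eqref{eq.laplace} gives
\[
\sum_y\chi_yd_y=2m_x-m_{x-\ell}-m_{x+\ell}-\sum_y\chi_y\eta_y.
\]
Apply~\eqref{eq.balance} on $(0,\tau]$ and drop nonnegative terms. We
obtain
\[
\sum_y\chi_y\bigl(d_y(\tau)-d_y(0)\bigr)
\ge\Xi-2\nu_x-w_{x-\ell}-w_{x+\ell}.
\]

A toppling never raises a depth above $1$. So by~\eqref{eq.wreath}, the
excess $(d_y-1)_+$ can increase only when a grain falls on $y+1$ while
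$y$ is a trough, and then by at most one. Let $b_y$ be the number of
such grains in $(0,\tau]$, so that $\E b_y=\tau\,\P(d_y\ge1)$. Put
\[
\mathcal E=2\nu_x+w_{x-\ell}+w_{x+\ell}+\sum_y\chi_yb_y.
\]
Since $d_y=\one\{d_y\ge1\}+(d_y-1)_+$, we have
\[
\ell\,N_{x,\ell}(\tau)\ge\sum_y\chi_y\one\{d_y(\tau)\ge1\}
\ge\Xi-\mathcal E.
\]
The left side and $\mathcal E$ are nonnegative, so $\Xi$ may be replaced
by $\Xi_+$. The bound on $\E\,\mathcal E$ follows from~\eqref{eq.flux}.

The variance of $\sum_y\chi_y\eta_y$ is at least $c\ell^3$.
Hence~\eqref{eq.gap} gives $\E\,\Xi^2\ge c\tau\ell^3$. Each term of
$\Xi$ has mean zero, is bounded by $\ell$ in absolute value, and is
nonzero with probability at most $2\tau$. The terms with even $y$ are
independent, and so are those with odd $y$. As $\tau\ell\ge1$, this
gives $\E\,\Xi^2\le C\tau\ell^3$ and $\E\,\Xi^4\le C\tau^2\ell^6$. By
H\"older's inequality,
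\[
\E\,\Xi_+=\tfrac12\E|\Xi|
\ge\frac{(\E\,\Xi^2)^{3/2}}{2(\E\,\Xi^4)^{1/2}}
\ge c\,\tau^{1/2}\ell^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.local}]
Take $\tau=1$ in Lemma~\ref{lem.create}. By stationarity,
\[
2\ell\,\E N_{x,\ell}\ge c\ell^{3/2}-4x/k.
\]
If $\ell\ge Cx^{2/3}$ with $C$ large, the right side is at least
$c\ell^{3/2}/2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm.main}]
Fix $\tau\in(0,1]$ and let $\ell=\lfloor L^{2/3}\rfloor$. Apply
Lemma~\ref{lem.create} at each $x=3\ell j\le L-\ell$ with $j\ge1$, and
call the resulting variables $\Xi^j$ and $\mathcal E^j$. The number of
these windows is of order $L^{1/3}$. They are disjoint, and the $\Xi^j$
are independent. By Chebyshev's inequality, there is a constant $c_1>0$
such that
\[
\ell^{-1}\sum_j\Xi^j_+\ge2c_1\tau^{1/2}L^{2/3}
\]
with probability tending to one. The upper bound on $\E N$ gives
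\[
\E\Bigl[\ell^{-1}\sum_j\mathcal E^j\Bigr]\le C\tau L^{2/3}.
\]
Markov's inequality therefore yields
\[
\P\bigl(N<c_1\tau^{1/2}L^{2/3}\bigr)\le C\tau^{1/2}+o(1).
\]
For $\epsilon\le c_1/2$, take $\tau=(2\epsilon/c_1)^2$ to obtain the
last assertion of the theorem. For larger $\epsilon$ it is trivial after
increasing $C$. One small fixed value of $\epsilon$ then gives
$\E N\ge cL^{2/3}$.
\end{proof}

\subsection{Slope and spacings}
\label{sub.cor}

\begin{proof}[Proof of Corollary~\ref{cor.slope}]
Taking expectations in~\eqref{eq.m1} gives $z_*L-\E h_1=k\,\E D$. Now
apply Theorem~\ref{thm.main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.spacing}]
The spacings add up to $L+1$, so the first assertion follows from
Theorem~\ref{thm.main}. The second rests on a moment relation of the
kind studied by Krug~\cite{Krug}.

A grain that falls on a trough causes no toppling. Suppose that a grain
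falls on a site $i$ strictly between the endpoints $a<b$ of a spacing.
Apply Lemma~\ref{lem.compare} to this grain, with $A=0$, $B=2L+1$ and
\[
W_y=\begin{cases}
\min(\bar y-a,\ b-\bar y,\ i-a,\ b-i)_+&\text{if }b\le L,\\
\min(\bar y-a,\ i-a)_+&\text{if }b=L+1.
\end{cases}
\]
It shows that the grain causes at most $(b-a)^2$ topplings. So the mean
number of topplings per unit time is at most $\E\sum_j\ell_j^3$.
By~\eqref{eq.flux}, this mean number equals $L(L+1)/(2k)$. Dividing by
$\E(N+1)\le CL^{2/3}$ gives $\langle\ell^3\rangle\ge cL^{4/3}$, and the
second assertion follows from the first.
\end{proof}

\end{document}
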